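\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\cO{{\cal O}}
\newcommand\cD{{\cal D}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fn{{\mathfrak n}}
\newcommand\ft{{\mathfrak t}}
\newcommand\eps{\varepsilon}
\newcommand\lto{\longrightarrow}
\newcommand{\rk}{\mathop{\rm rk}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\Ad}{\mathop{\rm Ad}}
\newcommand{\Ess}{\mathop{\rm Ess}}
\newcommand\qed{\hfill$\square$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{On the equations of lower-upper varieties\\ and of Steinberg components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A scheme given by simple matrix equations may have many irreducible
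components, and it is usually hard to find the equations of a single one.
We consider the scheme of pairs $(X,Y)$ of $n\times n$-matrices such that
$XY$ and $YX$ are both triangular. Knutson \cite{K} introduced this
{\em lower-upper scheme} in order to study the commuting scheme by
degeneration. (The commuting scheme has recently been shown to be normal and
Cohen-Macaulay by Sempliner and Yang \cite{SY}, by other means.) He proved
that its components are indexed by permutations. He conjectured that each of
them is cut out by rank conditions on $X$ and $Y$, together with the
condition that the permutation carries the diagonal of $YX$ to that of $XY$.

We settle this conjecture. It is false for all $n\ge4$. We show that the
conjectured equations have the correct zero set precisely when the
permutation avoids four patterns, and we give equations which have the
correct zero set for every permutation.

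The locus where $X$ is invertible is smoothly equivalent to the Steinberg
scheme
$\widetilde{\mathfrak g}\times_{\mathfrak g}\widetilde{\mathfrak g}$ of
Grothendieck's simultaneous resolution, which is defined for any reductive
group. Its components are Cohen-Macaulay by Bezrukavnikov and Riche
\cite{BR}. Breuil, Hellmann and Schraen \cite{BHS} showed that they are local
models for the trianguline variety of $p$-adic Galois representations. Here
one wants above all the linear parts of the equations, that is, the tangent
spaces at the crystalline points. These points are labelled by pairs $v\le w$
in the Weyl group.

An upper bound for the dimension of the tangent space is given in
\cite{BHS}, proposition 2.5.3, and conjecture 2.3.7 of loc.\ cit.\ would make
it an equality. Mowlavi \cite{Mo} proved the conjecture and the equality for
what he calls good pairs. He also found an infinite family of other pairs for
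which the conjecture fails. Our second result is a formula for the tangent
space for {\em all} pairs and all reductive groups. It gives the dimension of
the tangent space of the trianguline variety at every generic crystalline
point, and it decides which of these points are smooth.

The closest earlier work is Mowlavi's. In particular, the failure of the
obvious equations for invertible $X$, through the eigenvalues on the
intersections of two flags, is the phenomenon he discovered, and the four
patterns also occur in his study of good pairs. What we add in the matrix
case is that the corrected equations suffice, including where $X$ and $Y$ are
singular. For the tangent spaces we use a different method. An equation which
is linear in the Lie algebra variable is the same thing as a logarithmic
$1$-form on a Schubert variety. Frobenius splitting shows that Schubert
varieties are normal, and it follows that they are log canonical together
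with their boundary. By a theorem of Greb, Kebekus, Kov\'acs and Peternell
the form then extends to the Demazure resolution, where its residues can be
read off.

Section \ref{statement} contains the precise statements and an outline of the
proofs. In section \ref{demazure} we collect what we need about Demazure
varieties. The tangent spaces are computed in section \ref{tangent}, and the
theorem on matrices is proved in section \ref{matrices}.

\section{The lower-upper scheme and the Steinberg scheme}
\label{statement}

\subsection{The lower-upper scheme}

We first work over an algebraically closed field of any characteristic. Let
$F_\bullet$ be the standard flag in the space $V$ of column vectors of length
$n$, and let $B\subset GL_n$ be its stabilizer. Put
$$ E=\{(X,Y);\ XY \text{ and } YX \text{ are upper triangular}\}. $$
This becomes Knutson's scheme on replacing $(X,Y)$ by $(w_0X,Yw_0)$, where
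$w_0$ is the longest permutation; his index $\pi$ is our $w_0w$. The group
$B\times B$ acts by $(X,Y)\mapsto(b'Xb^{-1},bYb'^{-1})$. We write $x=YX$, and
denote by $t_k$ resp.\ $t'_k$ the diagonal entries of $YX$ resp.\ $XY$.

For $w\in{\mathfrak S}_n$ let $\dot w$ be the matrix with
$\dot we_k=e_{w(k)}$. Let $\Omega_w$ be the union of the orbits of the pairs
$(\dot w,\diag(t)\dot w^{-1})$, where the $t_k$ are distinct and non-zero,
and let $E_w$ be its closure. The stabilizer of such a pair is an
$n$-dimensional torus, so $E_w$ is irreducible of dimension $n^2+n$. The
$E_w$ are the irreducible components of $E$ \cite{K}.

For $0\le i,j\le n$ let
$$ P(i,j)=\{k\le j;\ w(k)>i\},\qquad P'(i,j)=\{k>j;\ w(k)\le i\}, $$
and for a set $S$ of indices let $x_S=\prod_{k\in S}(x-t_k)$. Consider the
following conditions on a point of $E$:
\begin{align}
 t'_{w(k)}&=t_k &&\text{for all }k, \label{diagonal}\\
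 \rk\,(Xx_S\colon F_j\to V/F_i)&\le|P(i,j)|-|S|
   &&\text{for all }i,j\text{ and }S\subseteq P(i,j), \label{rankX}\\
 \rk\,(x_SY\colon F_i\to V/F_j)&\le|P'(i,j)|-|S|
   &&\text{for all }i,j\text{ and }S\subseteq P'(i,j). \label{rankY}
\end{align}
By {\em Knutson's equations} we mean (\ref{diagonal}) together with the case
$S=\emptyset$ of (\ref{rankX}) and (\ref{rankY}). The conjecture in \cite{K}
is that they define $E_w$ as a subscheme of $E$.

\begin{thm}\label{mainA}
i) For every $w$, the conditions (\ref{diagonal}), (\ref{rankX}),
(\ref{rankY}) define $E_w$ as a subset of $E$.

ii) Knutson's equations define $E_w$ as a subset of $E$ if and only if $w$
avoids the patterns $4231$, $35142$, $42513$ and $351624$.
\end{thm}

{\em Example.} Let $w=4231$, $v=1324$, $X=\dot v$ and
$Y=\diag(a,b,b,a)\dot v^{-1}$, with $a\ne b$. Knutson's equations hold. But
$P(2,2)=\{1\}$ and $X(x-t_1)e_2=(b-a)e_3$, so (\ref{rankX}) fails and
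$(X,Y)\notin E_w$.

\subsection{The Steinberg scheme}

Now let $G$ be a connected reductive group over $\C$, with a Borel subgroup
$B$, a maximal torus $T\subset B$ and Weyl group $W$. Write
$\fb=\ft\oplus\fn$. We denote by $C_w=BwB/B$ the Schubert cell, by $S_w$ its
closure, and by $w$ also the point $wB$. Let
$$ Z=\{(gB,\xi)\in G/B\times\fb;\ \xi\in\Ad(g)\fb\}, $$
and let $Z_w$ be the reduced closure of the part of $Z$ over $C_w$. It has
dimension $\dim\fb$. The components of the Steinberg scheme are the varieties
$G\times^BZ_w$. For $G=GL_n$, the map $(X,Y)\mapsto(XB,XY)$ makes the open
subset $\{\det X\ne0\}$ of $E_w$ a $B$-torsor over $Z_w$.

Fix $v\le w$ and a reduced expression $w=s_1\cdots s_\ell$, where $s_k$ is
the reflection in the simple root $\alpha_{i_k}$. Let
$$ \Sigma_v=\{\eps\in\{0,1\}^\ell;\ s_1^{\eps_1}\cdots s_\ell^{\eps_\ell}=v\}. $$
For $\eps\in\Sigma_v$ put
$$ \chi_k(\eps)=\left\{\begin{array}{ll}
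 s_1^{\eps_1}\cdots s_{k-1}^{\eps_{k-1}}(\alpha_{i_k})&\text{if }\eps_k=0,\\
 0&\text{if }\eps_k=1,\end{array}\right. $$
and define a subspace of $\ft^*$ by
$$ \Lambda_{v,w}=\Big\{\chi;\ \text{there is }c\in\C^\ell\text{ with }
 \sum_kc_k\chi_k(\eps)=\chi\text{ for all }\eps\in\Sigma_v\Big\}. $$
Finally, let $R_{v,w}=C_w\cap B^-vB/B$ be the open Richardson variety.

\begin{thm}\label{mainB}
i) The space $\Lambda_{v,w}$ is spanned by the weights of those invertible
functions on $R_{v,w}$ which are eigenvectors for $T$. In particular it does
not depend on the reduced expression.

ii) The Zariski tangent space of $Z_w$ at $(v,0)$ is
$$ T_vS_w\ \oplus\ (\fn\cap\Ad(v)\fn)\ \oplus\ \Lambda_{v,w}^\perp, $$
where $\Lambda_{v,w}^\perp\subseteq\ft$ is the annihilator. Thus
$$ \dim T_{(v,0)}Z_w-\dim Z_w=\dim T_vS_w-l(v)-\dim\Lambda_{v,w}. $$

iii) For $t\in\ft$, the point $(v,t)$ lies in $Z_w$ if and only if there is
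$\eps\in\Sigma_v$ with $\chi_k(\eps)(t)=0$ for all $k$.
\end{thm}

\begin{cor}\label{smooth}
The variety $Z_w$ is smooth at $(v,0)$ if and only if $S_w$ is smooth at $v$
and the positive roots $\beta$ with $v<s_\beta v\le w$ are linearly
independent.
\end{cor}

Let $X_{\rm tri}$ be the trianguline variety of an $n$-dimensional mod $p$
representation of the absolute Galois group of a finite extension $K$ of
$\Q_p$. Let $y$ be a generic crystalline point with regular Hodge-Tate
weights, in the sense of \cite{BHS}, section 4.1. Attached to $y$ there are
elements $w_y\le w$ of the Weyl group of $G=GL_n^{[K:\Q_p]}$. By corollary
3.7.8 and section 4.1 of loc.\ cit., the completed local rings of
$X_{\rm tri}$ at $y$ and of $Z_w$ at $(w_y,0)$ agree up to formally smooth
morphisms. Here $Z_w$, which is defined over $\Q$, is taken over the residue
field of $y$. Such morphisms preserve the difference between embedding
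dimension and dimension, so we obtain

\begin{cor}\label{tri}
At every such point,
$$ \dim T_yX_{\rm tri}=\dim X_{\rm tri}+\dim T_{w_y}S_w-l(w_y)
   -\dim\Lambda_{w_y,w}, $$
and $X_{\rm tri}$ is smooth at $y$ if and only if $(w_y,w)$ satisfies the
condition of corollary \ref{smooth}.
\end{cor}

Sketch of the proofs. Theorem \ref{mainB} is proved in three steps.
\begin{itemize}
\item An equation of $Z_w$ which is linear in $\xi$ comes from a $1$-form on
the Demazure variety with logarithmic poles along the boundary.
\item Evaluating this form at the $T$-fixed points over $v$ shows that the
equation restricts to an element of $\Lambda_{v,w}$. The $c_k$ are the
residues.
\item Conversely, an element of $\Lambda_{v,w}$ with integral $c_k$ gives a
boundary divisor which is principal near the fibre over $v$. The logarithmic
derivative of a generator is an equation of $Z_w$.
\end{itemize}
For theorem \ref{mainA} we split a pair $(X,Y)$ according to the eigenvalues
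of $YX$. When there is only one eigenvalue, we lower the length of $w$ by
changing one step of the flag.

\medskip
{\bf Remarks.}
i) The bound of \cite{BHS} is obtained on replacing $\Lambda_{v,w}$ by its
subspace $(1-wv^{-1})\ft^*$. This subspace is spanned by the weights of the
quotients of extremal Pl\"ucker coordinates. So the bound is attained exactly
when the remaining units on $R_{v,w}$ contribute no further weights.

ii) Let $G=GL_4$, with simple reflections $\sigma_i$, and take
$w=4231=\sigma_1\sigma_3\sigma_2\sigma_3\sigma_1$ and $v=\sigma_2$. Then
$\Sigma_v$ has one element, and $\Lambda_{v,w}$ is spanned by $\alpha_1$,
$\alpha_3$, $\alpha_2+\alpha_3$ and $\alpha_1+\alpha_2$. As $S_w$ is smooth
at $v$, the tangent space exceeds the dimension by $5-1-3=1$. The bound of
\cite{BHS} is $2$.

iii) Theorem \ref{mainA} is a statement about sets. We do not claim that the
minors in (\ref{rankX}) and (\ref{rankY}) generate a radical ideal. Nor do we
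decide whether Knutson's ideal is radical when $w$ avoids the four patterns.

\section{Demazure varieties}
\label{demazure}

\subsection{Definitions}

The facts recalled here can be found in \cite{BK}, chapters 2 and 3. Let
$$ \cD=P_{i_1}\times^B\cdots\times^BP_{i_\ell}/B $$
be the Demazure variety of our reduced expression, and let
$\pi\colon\cD\lto S_w$ be the multiplication map. The variety $\cD$ is smooth
and projective. The $B$-stable divisors $D_k=\{p_k\in B\}$ are smooth, their
sum $D$ has normal crossings, and $\pi$ maps $\cD-D$ isomorphically onto
$C_w$. The divisor $D_k$ is the Demazure variety of the word obtained by
omitting the $k$-th letter.

The $T$-fixed points of $\cD$ are indexed by $\{0,1\}^\ell$, and all tangent
weights at these points are roots. The fixed points over $v$ are the elements
of $\Sigma_v$. The point $\eps$ lies on $D_k$ if and only if $\eps_k=0$, and
then $T$ acts on the normal line of $D_k$ by $-\chi_k(\eps)$.

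Schubert varieties are normal (\cite{BK}, theorem 3.2.2), so
$\pi_*\cO_\cD=\cO_{S_w}$.

\begin{lem}\label{connected}
Each $D_k\cap\pi^{-1}(v)$ is connected or empty.
\end{lem}

{\em Proof.} We show by induction that the Demazure variety of any word,
reduced or not, maps onto a Schubert variety with connected fibres. For this
it is enough to consider $P_i\times^BS_u\lto P_iS_u$. If $S_u$ is stable
under $P_i$, the fibres are projective lines. Otherwise the map is birational
and its target is normal. \qed

\subsection{Logarithmic forms}

We use the following case of \cite{GKKP}, theorem 1.5.

\begin{thm}{\bf (Greb - Kebekus - Kov\'acs - Peternell)}
Let $(S,\Delta)$ be a log canonical pair over $\C$, with $\Delta$ reduced.
Let $\omega$ be a rational $1$-form on $S$ which, outside a subset of
codimension two, is a section of $\Omega^1(\log\Delta)$. Then on a log
resolution, $\omega$ has at most logarithmic poles, and these lie over the
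locus where the pair is not klt.
\end{thm}

Let $\partial=S_w-C_w$, a reduced divisor. By Ramanathan's formula
(\cite{BK}, proposition 2.2.2), $K_\cD+D$ is the pull-back of a line bundle
on $S_w$. Pushing forward, we see that $K_{S_w}+\partial$ is Cartier and that
its pull-back is $K_\cD+D$. Thus $(S_w,\partial)$ is log canonical; this is
well known, cf.\ \cite{KS}. Applying the theorem to a log resolution which
dominates $\cD$, we get

\begin{cor}\label{extension}
Let $U\subseteq S_w$ be open, and let $\omega$ be a $1$-form on $U\cap C_w$
with at most logarithmic poles at the generic points of $U\cap\partial$. Then
$\omega$ is a section of $\Omega^1_\cD(\log D)$ over $\pi^{-1}(U)$. \qed
\end{cor}

\subsection{Divisors near a fibre}

From now on let $U=S_w\cap vB^-B/B$ and $M=\pi^{-1}(U)$. The affine variety
$U$ is contracted to $v$ by a regular cocharacter of $T$. Put
$N=S_w\cap B^-vB/B$. By \cite{KL}, lemma A4, there is a $T$-equivariant
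isomorphism $U\cong C_v\times N$, under which $U\cap C_w$ corresponds to
$C_v\times R_{v,w}$.

\begin{lem}\label{principal}
Let $c\in{\mathbb Z}^\ell$. Then $\sum c_kD_k$ is, on $M$, the divisor of a
rational function $h$ which is an eigenvector for $T$ if and only if
$\sum c_k\chi_k(\eps)$ is independent of $\eps\in\Sigma_v$. In that case the
common value is, up to sign, the weight of $h$.
\end{lem}

{\em Proof.} The line bundle $\cO(\sum c_kD_k)$ is $T$-equivariant, with
weight $-\sum c_k\chi_k(\eps)$ at $\eps$. So we have to show that an
equivariant line bundle $L$ on $M$ which has weight zero at all fixed points
is equivariantly trivial.

For the above cocharacter, $M$ is the union of the Bia\l ynicki-Birula cells
$M_\eps$ of $\cD$ with $\eps\in\Sigma_v$. Each cell is a $T$-module. The
relation $\eps\in\overline{M}_{\eps'}$ is contained in a total order
\cite{BB}. On the open cell, $L$ has an invariant section without zeros. Its
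divisor on $M$ is a sum $\sum n_\eps\overline{M}_\eps$ over the cells of
codimension one.

If this divisor is not zero, we can choose $\eps$ with $n_\eps\ne0$ which
lies on no other component of it. The weight of $L$ at $\eps$ is then
$n_\eps$ times the weight of the normal line of $M_\eps$. This is not zero, a
contradiction. \qed

\section{The tangent spaces}
\label{tangent}

Part i) of theorem \ref{mainB} follows from lemma \ref{principal}. Indeed,
$C_v$ is an affine space, so the units on $R_{v,w}$ are the units on
$U\cap C_w=M-D$. Furthermore the linear system defining $\Lambda_{v,w}$ has
rational coefficients, so its solutions are spanned by those with
$c\in{\mathbb Z}^\ell$.

\subsection{Linear equations}

Let $I\subset\cO(U)\otimes{\rm Sym}\,\fb^*$ be the ideal of $Z_w$. It is
graded by the degree in $\fb^*$, and $I_0=0$. We regard $f\in I_1$ as a
family of functions $f_\xi\in\cO(U)$ depending linearly on $\xi\in\fb$. Then
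$$ T_{(v,0)}Z_w=T_vS_w\oplus H,\qquad
   H=\{\xi\in\fb;\ f_\xi(v)=0\text{ for all }f\in I_1\}. $$
For $\xi\in\fb$ denote by $\theta_\xi$ the corresponding vector field, on
$G/B$ or on $\cD$. On $\cD$ it is a section of $T_\cD(-\log D)$. The scheme
$Z$ consists of the pairs $(q,\xi)$ with $\theta_\xi(q)=0$.

\begin{prop}\label{forms}
The elements of $I_1$ are exactly the families $f_\xi=\omega(\theta_\xi)$
with $\omega\in H^0(M,\Omega^1_\cD(\log D))$.
\end{prop}

{\em Proof.} Given $\omega$, the functions $\omega(\theta_\xi)$ lie in
$\cO(M)=\cO(U)$. They vanish at $q\in C_w$ whenever $\theta_\xi(q)=0$. So
they define an element of $I_1$.

Conversely, let $f\in I_1$. On $C_w$ the map $\fb\otimes\cO\lto T_{C_w}$ is
surjective, and $f$ vanishes on its kernel. Hence $f_\xi=\omega(\theta_\xi)$
for a $1$-form $\omega$ on $U\cap C_w$.

Let $C_u\subset S_w$ be a cell of codimension one. By normality, $S_w$ is
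smooth along $C_u$. We claim that
$$ \fb\otimes\cO\lto T_{S_w}(-\log C_u) $$
is surjective along $C_u$. By equivariance it suffices to check this at the
point $u$. There the fibre of the target is an extension of $T_uC_u$ by a
line. The algebra $\fb$ maps onto $T_uC_u$. The subalgebra $\ft$ maps onto
the line, because $T$ acts on the normal line of $C_u$ by a root.

The kernel of this surjection is a subbundle. Since $f$ vanishes on it over
$C_w$, it vanishes on it everywhere. Thus $\omega$ has at most a logarithmic
pole along $C_u$, and corollary \ref{extension} applies. \qed

\subsection{Residues}

Let $f$ and $\omega$ be as in the proposition. The residue of $\omega$ along
$D_k$ is a regular function on $D_k\cap M$. By lemma \ref{connected} it takes
a single value $c_k$ on the projective set $D_k\cap\pi^{-1}(v)$. If this set
is empty, we put $c_k=0$.

Suppose that $\theta_\xi$, as an ordinary vector field, vanishes at a point
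$q\in\pi^{-1}(v)$. Choose local coordinates at $q$ which include equations
$z_k$ of the divisors $D_k$ through $q$. The value of $\theta_\xi$ in the
fibre of $T_\cD(-\log D)$ at $q$ is
$\sum_{q\in D_k}a_k\,z_k\partial/\partial z_k$, where $a_k$ is the eigenvalue
of $\xi$ on the normal line of $D_k$. Therefore
\begin{equation}\label{value}
 f_\xi(v)=\omega(\theta_\xi)(q)=\sum_{k:\ q\in D_k}c_ka_k.
\end{equation}

{\em Proof of theorem \ref{mainB} ii).}
The equations of $Z$ belong to $I_1$, so
$H\subseteq\fb\cap\Ad(v)\fb=\ft\oplus(\fn\cap\Ad(v)\fn)$.

The unipotent group with Lie algebra $\fn\cap\Ad(v)\fn$ has a fixed point $q$
in $\pi^{-1}(v)$, and it acts trivially on the normal lines at $q$. By
(\ref{value}), $\fn\cap\Ad(v)\fn\subseteq H$.

For $\xi=t\in\ft$ we may take for $q$ any $\eps\in\Sigma_v$, and get
$$ f_t(v)=-\sum_kc_k\chi_k(\eps)(t). $$
The left hand side does not involve $\eps$, so the linear form
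$t\mapsto f_t(v)$ lies in $\Lambda_{v,w}$. Conversely, the forms
$\omega=dh/h$, with $h$ as in lemma \ref{principal}, give a spanning set of
$\Lambda_{v,w}$. Hence $H\cap\ft=\Lambda_{v,w}^\perp$. The dimension formula
follows, since $\fn\cap\Ad(v)\fn$ has codimension $l(v)$ in $\fn$. \qed

\medskip
{\em Proof of theorem \ref{mainB} iii).}
Let $\widetilde Z\subset\cD\times\fb$ be the closure of the part of $Z$ over
$C_w$. It maps onto $Z_w$, and for $(q,\xi)\in\widetilde Z$ the section
$\theta_\xi$ of $T_\cD(-\log D)$ vanishes at $q$. If $(v,t)\in Z_w$, the
fibre of $\widetilde Z$ over this point is non-empty, projective and
$T$-stable. So it contains a point $(\eps,t)$, and then all $\chi_k(\eps)(t)$
vanish.

Conversely, suppose that they vanish. The zero locus of $\theta_t$ in $\cD$
is the fixed locus of a torus. It is therefore smooth, and its tangent space
at $\eps$ maps onto the normal line of each $D_k$ through $\eps$. So its
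component through $\eps$ is not contained in $D$, and $(v,t)\in Z_w$. \qed

\medskip
{\em Proof of corollary \ref{smooth}.}
Let $d=l(w)-l(v)=\dim N$. If $\eps\in\Sigma_v$ is a reduced subword, only $d$
of the $\chi_k(\eps)$ are non-zero. Hence
$$ \dim\Lambda_{v,w}\le d\le\dim T_vS_w-l(v). $$
So $Z_w$ is smooth at $(v,0)$ if and only if $S_w$ is smooth at $v$ and
$\dim\Lambda_{v,w}=d$.

Assume that $S_w$ is smooth at $v$. Then $N$ is smooth and contracted to $v$,
hence isomorphic to a $T$-module. Its weights are those of the $T$-stable
curves through $v$ in $N$. Up to sign, these are the roots $\beta$ in the
statement.

If $\dim\Lambda_{v,w}=d$, then by part i) the torus $T$ has an orbit of
dimension $d$ in $N$, and the weights are independent. Conversely, let the
weights be independent. Then $R_{v,w}$, being the complement of a $T$-stable
divisor in $N$, is the complement of some number $m\le d$ of coordinate
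hyperplanes. Its counting polynomial (or $E$-polynomial) is $q^{d-m}(q-1)^m$.
This is the $R$-polynomial of the pair $(v,w)$, whose constant term is $\pm1$
\cite{KL}. Thus $m=d$, all coordinates are units on $R_{v,w}$, and
$\dim\Lambda_{v,w}=d$. \qed

\section{Proof of the theorem on matrices}
\label{matrices}

We return to the scheme $E$. Put $p_w(i,j)=|\{k\le j;\ w(k)\le i\}|$. The
case $S=\emptyset$ of (\ref{rankX}) and (\ref{rankY}) can be written as
\begin{equation}\label{plain}
 \dim(F_j\cap X^{-1}F_i)\ge p_w(i,j),\qquad
 \dim(F_i\cap Y^{-1}F_j)\ge p_w(i,j).
\end{equation}
The conditions (\ref{diagonal}), (\ref{rankX}), (\ref{rankY}) are closed and
invariant under $B\times B$, and they hold for the pairs
$(\dot w,\diag(t)\dot w^{-1})$. So they hold on $E_w$.

\subsection{Splitting according to the eigenvalues}

Let $z=(X,Y)\in E$ satisfy (\ref{diagonal}), and put $I_c=\{k;\ t_k=c\}$.
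After acting by $B\times B$, we may assume that the generalized
$c$-eigenspaces of $YX$ and of $XY$ are the coordinate subspaces for $I_c$
and $w(I_c)$. The maps $X$ and $Y$ carry these subspaces into each other.
Thus $z$ is a direct sum of {\em blocks} $z_c=(X_c,Y_c)$, each of which lies
in the scheme $E$ for matrices of size $|I_c|$. Let $w_c$ be the pattern of
$w$ on $I_c$. Both sides of each inequality in (\ref{plain}) are sums over
the blocks.

\begin{lem}\label{blocks}
i) If $z$ also satisfies (\ref{rankX}) and (\ref{rankY}), then every $z_c$
satisfies (\ref{plain}) for $w_c$.

ii) If $z_c\in E_{w_c}$ for all $c$, then $z\in E_w$.
\end{lem}

{\em Proof.} i) Take $S=P(i,j)-I_c$. On the block of $c$, the map $x_S$ is
invertible and preserves the flag. So this block contributes at most
$|P(i,j)\cap I_c|$ to the rank of $X\colon F_j\to V/F_i$, which is the
required bound. The same argument applies to $Y$.

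ii) Taking direct sums defines a morphism $\prod_cE_{w_c}\lto E$. It maps a
dense subset into $\Omega_w$, namely the set of points of
$\prod_c\Omega_{w_c}$ where all $n$ eigenvalues are distinct. \qed

\subsection{Changing one step of the flag}

The following construction is the matrix version of the one used for
Steinberg components in \cite{BR}. Fix $j$, and let $Q=F_{j+1}/F_{j-1}$. For
$z\in E$, the map $x$ acts on $Q$ by a matrix
$\left(\begin{smallmatrix}t_j&b\\0&t_{j+1}\end{smallmatrix}\right)$. Let
$L\subset Q$ be a line which is stable under $x$. In the source of $X$,
replace $F_j$ by the inverse image of $L$, and choose a basis adapted to the
new flag. This gives a point $z_L\in E$, well defined up to the action of
$B$.

\begin{lem}\label{step}
Let $u(j)<u(j+1)$, and let $w$ be obtained from $u$ by exchanging these two
values. Let $z\in E_u$ with $t_j=t_{j+1}$. Then $z_L\in E_w$ for every
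$x$-stable line $L$.
\end{lem}

{\em Proof.} Let $\Delta\subset E_u$ be the locus where $x$ is scalar on $Q$.
We first show that $\Delta$ has codimension at least two.

The fibres of the map $E\lto{\mathbb A}^n$, $z\mapsto t$, have dimension at
most $n^2$. Indeed, $t$ leaves finitely many possibilities for $t'$, and $X$
lies in one of finitely many $B\times B$-orbits $O$. For given $X$, $t$ and
$t'$, any two choices of $Y$ differ by a matrix $Y_0$ such that $XY_0$ and
$Y_0X$ are strictly upper triangular. Under the trace pairing these $Y_0$
form the conormal space of $O$, which has dimension $n^2-\dim O$.

So we need only consider those $z\in\Delta$ for which all $t_k$ are non-zero
and $t_j=t_{j+1}$ is the only coincidence among them. On the block of size
two, $x$ is scalar, and $X$ is invertible and upper triangular by lemma
\ref{blocks} i). Hence $z$ lies in the orbit of
$(\dot u,\diag(t)\dot u^{-1})$. The stabilizer of this pair has dimension
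$n+1$, so the orbit has dimension $n^2-1$. Since $t$ varies in dimension
$n-1$, we get $\dim\Delta\le n^2+n-2$.

Now consider
$$ \Gamma=\{(z,(\lambda:\mu))\in E_u\times\PP(Q);\
   (t_j-t_{j+1})\lambda+b\mu=0\}. $$
For $(z,L)\in\Gamma$ the line $L$ is stable under $x$. Every component of
$\Gamma$ has dimension at least $\dim E_u$. The projection to $E_u$ is an
isomorphism outside $\Delta$, and the inverse image of $\Delta$ has dimension
less than $\dim E_u$. So $\Gamma$ is irreducible. Over $\Omega_u$ the line
$L$ is the eigenline for $t_{j+1}$, and $z_L\in\Omega_w$. As the condition
$z_L\in E_w$ is closed, it holds on all of $\Gamma$.

Finally, if $t_j=t_{j+1}$, the line $(\lambda:\mu)$ is stable if and only if
$b\mu^2=0$. Thus every stable line gives a point of $\Gamma$. \qed

\subsection{The case of a single eigenvalue}

\begin{prop}\label{single}
Let $z\in E$ satisfy (\ref{plain}) for $w$, and suppose that all $t_k$ are
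equal. Then $z\in E_w$.
\end{prop}

{\em Proof.} We use induction on $l(w)$. If $w=1$, then $X$ and $Y$ are upper
triangular. The set of all such pairs is irreducible of dimension $n^2+n$ and
contains $\Omega_1$, so it is $E_1$.

Otherwise choose $j$ with $w(j)>w(j+1)$, and let $u$ be obtained by
exchanging these values. It is enough to find a stable line $L\subset Q$ such
that $z_L$ satisfies (\ref{plain}) for $u$. For then $z_L\in E_u$ by
induction, and lemma \ref{step}, applied to $z_L$ and the original line,
gives $z\in E_w$.

For a subspace $F\subseteq V$ write
$$ a_i(F)=\dim(F\cap X^{-1}F_i),\qquad b_i(F)=\dim(F_i\cap Y^{-1}F). $$
Let $F_L$ be the inverse image of $L$. Only the conditions involving $F_L$
need to be checked. If $i<w(j+1)$ they follow from those for $F_{j-1}$, and
if $i\ge w(j)$ they follow from those for $F_{j+1}$. So from now on let
$w(j+1)\le i<w(j)$, and put $p_i=p_w(i,j-1)$. We know that
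$$ a_i(F_{j-1}),\ b_i(F_{j-1})\ge p_i,\qquad
   a_i(F_{j+1}),\ b_i(F_{j+1})\ge p_i+1, $$
and we need $a_i(F_L),\ b_i(F_L)\ge p_i+1$.

Let $A_i$ resp.\ $B_i$ be the image in $Q$ of $F_{j+1}\cap X^{-1}F_i$ resp.\
$F_{j+1}\cap YF_i$. These subspaces are stable under $x$ and increase with
$i$. Moreover $B_i\subseteq A_i$, because $XYF_i\subseteq F_i$. For every
subspace $L\subseteq Q$ we have
$$ a_i(F_L)=a_i(F_{j-1})+\dim(L\cap A_i),\qquad
   b_i(F_L)=b_i(F_{j-1})+\dim(L\cap B_i). $$
Call $i$ {\em $X$-tight} if $a_i(F_{j-1})=p_i$, and {\em $Y$-tight} if
$b_i(F_{j-1})=p_i$. Taking $L=Q$, we see that $A_i\ne0$ in the first case and
$B_i\ne0$ in the second. Our line has to lie in $A_i$ for all $X$-tight $i$
and in $B_i$ for all $Y$-tight $i$. The intersection of these subspaces is
stable under $x$, so it suffices to show that it is not zero.

This is clear unless both kinds of tight index occur. Let $i_1$ be the
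smallest $X$-tight index and $i_2$ the smallest $Y$-tight index. If
$i_2\le i_1$, the intersection is $B_{i_2}$, and we are done. Suppose that
$i_1<i_2$, and write $F=F_{j-1}$. Since $YXF\subseteq F$, the map $X$ induces
an injection
$$ (F\cap X^{-1}F_{i_2})/(F\cap X^{-1}F_{i_1})\lto
   (F_{i_2}\cap Y^{-1}F)/(F_{i_1}\cap Y^{-1}F). $$
The source has dimension at least $p_{i_2}-p_{i_1}$, and the target has
dimension $p_{i_2}-b_{i_1}(F)$. Hence $b_{i_1}(F)\le p_{i_1}$. So $i_1$ is
$Y$-tight, contrary to the choice of $i_2$. \qed

\medskip
Part i) of theorem \ref{mainA} now follows from lemma \ref{blocks} and
proposition \ref{single}. We also see that a point satisfying
(\ref{diagonal}) lies in $E_w$ if and only if each block $z_c$ satisfies
(\ref{plain}) for $w_c$.

\subsection{The four patterns}

Let
$$ \Ess(w)=\{(i,j);\ 1\le i,j<n,\ \ w(j)\le i<w(j+1),\ \
   w^{-1}(i)\le j<w^{-1}(i+1)\}. $$
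By Fulton (\cite{F}, lemma 3.10), a matrix $X$ which satisfies the first
inequality of (\ref{plain}) for all $(i,j)\in\Ess(w)$ satisfies it for all
$(i,j)$. Since $\Ess(w^{-1})$ is the transpose of $\Ess(w)$, the same is true
for $Y$ and the second inequality. By Gasharov and Reiner (\cite{GR}, theorem
4.2), $w$ avoids our four patterns if and only if its Schubert variety is
defined by inclusions, that is, $p_w(i,j)=\min(i,j)$ for all
$(i,j)\in\Ess(w)$.

\medskip
{\em Proof of theorem \ref{mainA} ii).}
Suppose that $w$ avoids the patterns and that $z$ satisfies Knutson's
equations. Let $(i,j)\in\Ess(w)$. By symmetry we may assume that
$p_w(i,j)=j$, so that $XF_j\subseteq F_i$. The contribution of the block of
$c$ to $p_w(i,j)$ is $j_c=|I_c\cap\{1,\dots,j\}|$, and so is its contribution
to $\dim(F_j\cap X^{-1}F_i)$.

Now consider $F_i\cap Y^{-1}F_j$. This space contains $XF_j$. If $c\ne0$,
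then $X_c$ and $Y_c$ are invertible, and the block contributes exactly $j_c$
to its dimension. As the total is at least $j$, the block of $0$ contributes
at least $j_0$.

Thus at all $(i,j)\in\Ess(w)$ both inequalities hold block by block. Fix $c$,
and replace all other blocks of $X$ and $Y$ by the corresponding blocks of
$\dot w$ and $\dot w^{-1}$. The new matrices satisfy (\ref{plain}) on
$\Ess(w)$, hence everywhere. Subtracting the contributions of the other
blocks, we find that $z_c$ satisfies (\ref{plain}) for $w_c$. So $z\in E_w$.

For the converse, first let $w$ be one of the four patterns. Choose $v$ and a
set $J$ of positions as in the table. The last two columns give the patterns
of $w$ and $v$ on $J$.
$$ \begin{array}{c|c|c|c|c}
 w&v&J&w_J&v_J\\ \hline
 4231&1324&\{2,3\}&12&21\\
 35142&12435&\{1,3,4\}&213&132\\
 42513&13245&\{2,3,5\}&132&213\\
 351624&124356&\{1,3,4,6\}&2143&1324
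\end{array} $$
In each case $v(J)=w(J)$ and $v\le w$, while $v_J\not\le w_J$. Both order
relations are immediate, because $v$ and $v_J$ are simple transpositions.

If $w$ merely contains one of the patterns, define $v$ and $J$ by making the
same change on an occurrence of the pattern and leaving the other values
alone. The three properties persist, since $p_v-p_w$ depends only on the
positions of the occurrence.

Let $t_k=a$ for $k\in J$ and $t_k=b$ otherwise, where $a$ and $b$ are
distinct and non-zero. The point $(\dot v,\diag(t)\dot v^{-1})$ satisfies
(\ref{diagonal}) because $v(J)=w(J)$, and it satisfies (\ref{plain}) because
$v\le w$. Its block for the eigenvalue $a$ violates (\ref{plain}) for $w_J$.
Hence it does not lie in $E_w$. \qed

\end{document}
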